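\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\B{\mathbb{B}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\Qpb{\overline{\mathbb{Q}}_p}
\def\one{\mathbf{1}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Shimura subgroups and congruence RFRS towers]
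{Complex hyperbolic lattices, Shimura subgroups, and congruence RFRS towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$, we exhibit infinitely many commensurability
classes of cocompact arithmetic lattices in $\SU(n,1)$ which have
congruence subgroups with arbitrarily large first Betti number, but
no RFRS tower of congruence subgroups. We also prove a uniform bound
for all cocompact congruence lattices of simplest type: a congruence
character which vanishes on the torsion in first homology has order
dividing the number of roots of unity in the defining CM field.
\end{abstract}
\maketitle

\section{Introduction and main results}
\label{sect:intro}

\subsection{}
Call a sequence $\Gamma_0\supset\Gamma_1\supset\cdots$ of
finite-index subgroups of a group an \emph{RFRS chain} if each
$\Gamma_{j+1}$ contains the kernel of $\Gamma_j\to H_1(\Gamma_j;\Q)$.
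It is an \emph{RFRS tower} if, in addition, $\bigcap_j\Gamma_j=\{1\}$.
Agol \cite{Ag08} introduced such towers in order to fiber
$3$-manifolds. They also produce algebraic fibrations, as shown by
Friedl and Vidussi \cite{FV21} for K\"ahler groups, and by Kielak
\cite{Ki20} in general.

For an arithmetic lattice, one would like the tower to consist of
congruence subgroups. Agol and Stover \cite{AS23} constructed such
\emph{congruence RFRS towers} in many Bianchi groups, in
$\mathrm{O}(4,1;\Z)$, and in a cocompact lattice in $\PU(2,1)$.
They also pointed out two obstructions. Some congruence subgroup must
have positive first Betti number, and non-uniform lattices in
$\PU(n,1)$, $n\ge 2$, are ruled out by their nilpotent cusp groups.

This leaves open whether there is any further obstruction. If a
cocompact arithmetic lattice in $\mathrm{SO}(n,1)$ or $\SU(n,1)$ has
a congruence subgroup with $b_1>0$, must it contain a congruence
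RFRS tower?

\subsection{}
We show that the answer is no. Let $F\ne\Q$ be a totally real field,
and let $E$ be a totally imaginary quadratic extension of $F$. Let
$V$ be a Hermitian space over $E$, of signature $(n,1)$ at one real
place of $F$ and definite at the others. The congruence subgroups of
$\SU(V)$ are cocompact lattices in $\SU(n,1)$, said to be of
\emph{simplest type}. Their first Betti numbers are unbounded, by
Kazhdan's construction \cite{Ka77}. Write $w$ for the number of roots
of unity in $E$.

\begin{theorem}
\label{thm:towers}
Let $n\ge 2$, and suppose that every prime dividing $w$ splits
completely in $F$. Then every RFRS chain of congruence subgroups of
$\SU(V)$ is eventually constant. In particular, there is no
congruence RFRS tower.
\end{theorem}

If $2$ splits completely in $F$, the hypothesis holds for all but
finitely many $E$. If $F=\Q(\sqrt{d})$ with $d\equiv 1 \pmod{24}$
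squarefree, for instance $d=73$, it holds for every $E$. Thus the
theorem covers infinitely many commensurability classes in each
dimension. It does not decide whether these lattices contain RFRS
towers of non-congruence subgroups.

\subsection{}
Our second result needs no hypothesis on the fields. For a congruence
subgroup $\Gamma$, let $\Sigma(\Gamma)$ be the group of characters
$\Gamma\to\Q/\Z$ which vanish on some congruence subgroup and also
lift to homomorphisms $\Gamma\to\Q$. Suppose $\Gamma$ is torsion-free,
with ball quotient $X=\Gamma\backslash\B^n$. Then $\Sigma(\Gamma)$
is the group of line bundles in $\Pic^0(X)$ which become trivial on a
congruence cover. We call it the \emph{Shimura subgroup}, after its
counterpart for modular curves \cite{Ma77,LO91}. For curves, its
exponent is unbounded as the level varies. In higher dimensions, the
opposite is true.

\begin{theorem}
\label{thm:exponent}
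Let $n\ge 2$. For every congruence subgroup $\Gamma$ of $\SU(V)$,
the group $\Sigma(\Gamma)$ is annihilated by $w$.
\end{theorem}

The roots of unity cannot be ignored: the complex hyperbolic tower
in \cite{AS23} has $E=\Q(\zeta_5)$, and gives elements of order $5$.
To state some consequences, let $\Gamma(N)$ be the principal
congruence subgroup of level $N$, for a fixed $\OO_E$-lattice in $V$.

\begin{corollary}
\label{cor:torsion}
Let $n\ge 2$, and let $\Gamma$ be a congruence subgroup of $\SU(V)$.
\begin{enumerate}
\item If $\phi\colon\Gamma\to\Z$ is onto and $r\nmid w$, then
$\phi^{-1}(r\Z)$ is not a congruence subgroup.
\item If $A$ is an abelian quotient of $\Gamma$ by a congruence
subgroup, then the image of $\Tors H_1(\Gamma;\Z)$ in $A$ contains $wA$.
\item For all $N$ prime to a fixed integer, $\Tors H_1(\Gamma(N);\Z)$
surjects onto $(\OO_F/N)^{n^2+2n}$.
\end{enumerate}
\end{corollary}

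The criterion of \cite{AS23} starts from a lattice with no
$p$-torsion in its first homology. By part (2), a congruence subgroup
with a congruence quotient of order $p$ can have this property only
if $\zeta_p\in E$.

\subsection{}
Both proofs use the description of the first cohomology of congruence
subgroups by oscillator representations. This is due to Rogawski
\cite{Ro90} and Gelbart--Rogawski \cite{GR91} for $n=2$, and to
Bergeron--Millson--Moeglin \cite{BMM16} and Liu \cite{Li21} in general.
That description has complex coefficients, and our task is to draw
integral conclusions from it.

Hecke operators act on congruence characters through their degrees.
This principle is familiar from \cite{Ma77,LO91}, and from the
congruence homology of Calegari and Venkatesh \cite{CV19}. For
Theorem \ref{thm:exponent}, we combine it with a trace map of degree
$q+1$, at an inert prime of norm $q$, which kills all of $H^1$.

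For Theorem \ref{thm:towers}, we then show that elements of
$\Sigma(\Gamma)$ vanish on transvections at every place $v$ with
$F_v=\Q_p$. One may regard this as a $p$-adic substitute for the cusp
obstruction. At split places, the argument uses the contraction
technique from the mod $p$ theory of parabolic induction, as in
Barthel--Livn\'e \cite{BL94} and Emerton \cite{Em10}. We prove what
we need from that theory.

\subsection*{Convention.}
From now on, $m=n+1\ge 3$ is the dimension of $V$. Rescaling the
form, we assume it is positive definite at all real places but one.
We put $G=\SU(V)$, $G_v=G(F_v)$, and $G_f=G(\A_f)$, where $\A_f$ is
the ring of finite adeles of $F$.

\section{Congruence characters and cohomology at infinite level}
\label{sect:delta}

\subsection{The module $L$}
For a compact open subgroup $K\subset G_f$, put $\Gamma_K=G(F)\cap K$.
These finitely generated groups are the congruence subgroups. By
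strong approximation \cite[Theorem 7.12]{PR94}, the group $G(F)$ is
dense in $G_f$. Hence $\Gamma_K$ is dense in $K$, and
$\Gamma_K/\Gamma_{K'}=K/K'$ for $K'\subset K$. We view the elements
of $\Sigma(\Gamma_K)$ as continuous characters of $K$.

Set
\[
L=\varinjlim_K \Hom(\Gamma_K,\Z),\qquad
L_\Q=L\otimes\Q,\qquad L_\C=L\otimes\C .
\]
The transition maps are injective, and $L$ is torsion-free. The group
$G(F)$ acts on $L$ by $(g\phi)(\gamma)=\phi(g^{-1}\gamma g)$. Since
$\Gamma_K$ fixes $\Hom(\Gamma_K,\Z)$, this extends uniquely to a
smooth action of $G_f$.

Restriction to a finite-index normal subgroup identifies rational
cohomology with the invariants. Therefore $L_\Q^K=\Hom(\Gamma_K,\Q)$.
Under this identification, $L^K$ consists of the homomorphisms
$\Gamma_K\to\Q$ which are integer-valued on some congruence subgroup.
Reduction modulo $\Z$ now gives an exact sequence
\begin{equation}
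\label{eq:sigma}
0\longrightarrow \Hom(\Gamma_K,\Z)\longrightarrow L^K
\longrightarrow \Sigma(\Gamma_K)\longrightarrow 0 .
\end{equation}

\subsection{A pairing}
Call $g\in G_f$ \emph{compact} if it lies in a compact subgroup.
Suppose such an element fixes $\phi\in L$. Every compact subgroup of
$G_f$ lies in a compact open one, and the stabilizer of $\phi$ is open.
So there is a compact open $K$ which contains $g$ and fixes $\phi$.
Define
\[
\delta(g,\phi)\in\Q/\Z
\]
to be the value at $g$ of the image of $\phi$ in $\Sigma(\Gamma_K)$.
Comparing two choices of $K$ with their intersection shows that this
does not depend on $K$.

\begin{lemma}
\label{lem:delta}
The pairing $\delta$ has the following properties.
\begin{enumerate}
\item \label{d1}
It is additive in $\phi$, and $\delta(\cdot,\phi)$ is a continuous
homomorphism on each compact subgroup fixing $\phi$.
\item \label{d2}
$\delta(hgh^{-1},h\phi)=\delta(g,\phi)$ for all $h\in G_f$.
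\item \label{d3}
If $g$ is compact and $g^r\phi=\phi$, then
\[
\delta(g^r,\phi)=\delta(g,\phi+g\phi+\cdots+g^{r-1}\phi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{d1} is clear. Part \eqref{d2} holds for $h\in G(F)$ by
transport of structure, and for $h\in K$ because characters are class
functions. It holds in general since $G_f=G(F)K$.

For \eqref{d3}, choose a compact open subgroup $U$ which fixes $\phi$
and is normalized by $g$. Put $K=\langle g\rangle U$ and
$K'=\langle g^r\rangle U$. Then $\phi\in L^{K'}$, and
$\phi'=\sum_{i<r}g^i\phi$ lies in $L^K$. For
$\gamma\in\Gamma_K\cap gU$, we have $\gamma^r\in\Gamma_{K'}$ and
$\gamma^i\phi=g^i\phi$. Hence, in $\Q$,
\[
r\phi'(\gamma)=\phi'(\gamma^r)
=\sum_{i<r}\phi(\gamma^{-i}\gamma^r\gamma^i)=r\phi(\gamma^r).
\]
Divide by $r$, reduce modulo $\Z$, and let $\gamma$ tend to $g$.
\end{proof}

\section{Oscillator representations}
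\label{sect:weil}

\subsection{The decomposition of $H^1$}
For a neat compact open subgroup $\widetilde K\subset \Un(V)(\A_f)$,
consider the Shimura variety
\[
S_{\widetilde K}=\Un(V)(F)\backslash
\big(\B^n\times \Un(V)(\A_f)/\widetilde K\big).
\]
Our automorphic input is the following result; see
\cite[Theorem 1.1 and Proposition 4.13]{Li21} for the decomposition,
and \cite[\S D.1]{Li21} for the local factors.

\begin{theorem}
\label{thm:liu}
The $\Un(V)(\A_f)$-module $\varinjlim H^1(S_{\widetilde K};\C)$ is a
direct sum of representations $\bigotimes'_v\omega_v$. Each of them
is attached to a unitary Hecke character $\mu$ of $E$, whose
archimedean components have the form $x\mapsto (x/|x|)^{\pm1}$, and
has the following local factors.
\begin{enumerate}
\item If $v$ does not split in $E$, then $\omega_v$ is a quotient of
an oscillator representation of $\Un(V_v)$, that is, of a Weil
representation for the dual pair $\Un(V_v)\times \Un(1)$.
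\item If $v$ splits, then $\Un(V_v)=\GL_m(F_v)$, and $\omega_v$ is
unitarily induced from the character
$(\nu\circ\det)\otimes\kappa\nu^{1-m}$ of $\GL_{m-1}\times\GL_1$.
Here $\nu$ is the component of $\mu$ at a place above $v$, and
$\kappa$ has finite order.
\end{enumerate}
\end{theorem}

The determinant of an element of $\Un(V)(F)\cap\widetilde K$ is a
root of unity, hence equals $1$. So the neutral component of
$S_{\widetilde K}$ is $\Gamma_K\backslash\B^n$, where
$K=\widetilde K\cap G_f$. Restricting to these components, we get a
surjection
\begin{equation}
\label{eq:res}
\varinjlim H^1(S_{\widetilde K};\C)\longrightarrow L_\C .
\end{equation}
It is $G(F)$-equivariant, and thus $G_f$-equivariant, by smoothness.

\subsection{Non-split places}
Fix $\xi\in E^\times$ with $\bar\xi=-\xi$, and let $v$ be a finite
place which does not split in $E$. Since $m\ge3$, the space $V_v$
contains isotropic vectors $e\ne 0$. The \emph{transvections} in
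$G_v$ are the non-trivial elements of the one-parameter groups
\[
z_e(t)\colon x\mapsto x+t\xi\langle x,e\rangle e,\qquad t\in F_v .
\]

By Theorem \ref{thm:liu} and \eqref{eq:res}, the $G_v$-module $L_\C$
is a sum of quotients of oscillator representations. We need one
fact about such a representation $\omega$. In the mixed model attached
to $e$, see \cite[Chapter 2]{MVW87}, it consists of the locally
constant, compactly supported functions on $E_v$ with values in an
auxiliary vector space, and
\begin{equation}
\label{eq:mixed}
(z_e(t)f)(y)=\psi(t\,y\bar y)\,f(y).
\end{equation}
Here $\psi$ is a non-trivial additive character of $F_v$, which
depends on $\omega$.

\subsection{Split places}
If $v$ splits in $E$, then $G_v=\SL_m(F_v)$, and \emph{transvection}
has its usual meaning. Assume in this subsection that $F_v=\Q_p$.
Fix an isomorphism $\C\cong\Qpb$, and let $R$ be the valuation ring
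of $\Qpb$.

Let $A$ be an abelian group with a smooth action of $\Q_p^\times$,
written $a\mapsto\langle t\rangle a$. Define $I^+(A)$ to be the group
of locally constant functions
\[
f\colon\Q_p^m\setminus\{0\}\to A
\quad\text{such that}\quad f(tx)=\langle t\rangle f(x),
\]
with the action $(gf)(x)=f(g^{-1}x)$. Define $I^-(A)$ in the same way,
using the dual vector space. As an abelian group, $I^\pm(A)$ is the
group of locally constant $A$-valued functions on a projective space.
So the functors $I^\pm$ are exact and commute with direct limits.
They are exchanged by the automorphism $g\mapsto{}^tg^{-1}$.

\begin{lemma}
\label{lem:ordinary}
The $G_v$-module $L_\C$ is a direct sum of irreducible representations
of the form $I^+(\eta)$ or $I^-(\eta)$, where $\eta$ is a smooth
character of $\Q_p^\times$ with values in $R^\times$.
\end{lemma}

\begin{proof}
By \eqref{eq:res}, it is enough to show that each $\omega_v$
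restricts to such a representation. The two segments defining
$\omega_v$ are not linked. Hence $\omega_v$ is irreducible, and does
not depend on the order of the two blocks \cite[Theorem 4.2]{Ze80}.
The character $\nu|\cdot|^{(m-2)/2}$ is the only one with that absolute
value in the cuspidal support. Thus $\omega_v$ has no non-trivial
self-twist, and stays irreducible on $\SL_m(\Q_p)$, by \cite{GK82}.
Restricting the induced functions to $\SL_m(\Q_p)$, for the two orders
of the blocks, we find
\[
\omega_v\cong I^+\big(\kappa^{-1}\nu^{m}|\cdot|^{-m/2}\big)
\cong I^-\big(\kappa\nu^{-m}|\cdot|^{-m/2}\big).
\]
Put $\alpha=\nu(p)p^{1/2}$. Up to roots of unity, these two characters
take the values $\alpha^m$ and $(p/\alpha)^m$ at $p$. Both have finite
order on $\Z_p^\times$. So it remains to check that $\alpha$ has
$p$-adic valuation $0$ or $1$.

Let $\mathfrak P$ be the prime of $E$ at which $\mu$ has component
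$\nu$, and write $\mathfrak P^h=(x)$ with $h\ge 1$. The character
$\mu|\cdot|_E^{-1/2}$ is trivial on the principal idele $x$. It follows
that, up to a root of unity,
\[
\alpha^h=\prod_{\tau\in\Phi}\tau(x),
\]
where $\Phi$ contains one embedding $E\to\C$ from each conjugate pair.
Since $E_{\mathfrak P}=\Q_p$, exactly one embedding
$\tau\colon E\to\Qpb$ induces $\mathfrak P$. For that embedding,
$\tau(x)$ has valuation $h$. For all others, $\tau(x)$ is a unit.
\end{proof}

\section{The exponent of the Shimura subgroup}
\label{sect:exponent}

\subsection{A trace which vanishes}
Let $u$ be a place of $F$ which is inert in $E$, and at which $2\xi$
is a unit. Let $\varpi$ be a uniformizer of $F_u$, and let $q$ be the
order of its residue field. Suppose $V_u$ contains a self-dual lattice
$\Lambda$. Choose isotropic vectors $e,e'\in\Lambda$ with
$\langle e,e'\rangle=1$, and write
\[
\Lambda=\OO_{E_u}e\oplus\OO_{E_u}e'\oplus\Lambda_0,\qquad
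\Lambda'=\OO_{E_u}e\oplus\varpi\OO_{E_u}e'\oplus\Lambda_0,
\]
with $\Lambda_0$ orthogonal to $e$ and $e'$. Let $K_u$ and $K'_u$ be
the stabilizers of $\Lambda$ and $\Lambda'$ in $G_u$, and let
$J_u=K_u\cap K'_u$. Put $Z_j=z_e(\varpi^j\OO_{F_u})$ and
$Z'_j=z_{e'}(\varpi^j\OO_{F_u})$. Then
\[
Z_0,\ Z'_0\subset K_u\qquad\text{and}\qquad Z_{-1},\ Z'_1\subset K'_u .
\]

The self-dual lattices containing $\Lambda'$ correspond to the $q+1$
isotropic lines in the Hermitian plane $(\Lambda')^*/\Lambda'$ over
$\mathbb F_{q^2}$. The group generated by $Z_{-1}$ and $Z'_1$ permutes
these lines transitively. Hence $[K'_u:J_u]=q+1$.

\begin{lemma}
\label{lem:trace}
If $\phi\in L_\C$ is fixed by $K_u$, then
$\sum_{g\in K'_u/J_u}g\phi=0$.
\end{lemma}

\begin{proof}
Taking $K_u$-invariants is exact, so it suffices to prove the same
statement in an oscillator representation $\omega$. The sum is fixed
by $K'_u$. We will show that $\omega^{K_u}=0$ or $\omega^{K'_u}=0$.

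By \eqref{eq:mixed}, a function is fixed by $Z_j$ exactly when
$\psi$ is trivial on $\varpi^j y\bar y\,\OO_{F_u}$ for all $y$ in its
support. Non-zero norms from $E_u$ have even valuation. Therefore
$\omega^{Z_j}=\omega^{Z_{j-1}}$ holds for $j=0$ or for $j=1$.
Conjugating by the isometry which exchanges $e$ and $e'$, we get
$\omega^{Z'_j}=\omega^{Z'_{j-1}}$ for the same $j$.

If $j=0$, every vector in $\omega^{K_u}$ is fixed by both $Z_{-1}$
and $Z'_0$. If $j=1$, the same is true of every vector in
$\omega^{K'_u}$. Now $z_e$ and $z_{e'}$ are the two root groups of a
copy of $\SL_2(F_u)$, and $Z_{-1}$ and $Z'_0$ generate this copy, since
together they generate the stabilizers of two adjacent vertices of its
tree. A function fixed by all of $z_e(F_u)$ is supported at $y=0$.
Being locally constant, it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exponent}}
Let $\chi\in\Sigma(\Gamma_K)$ have order $r$, and lift it to
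$\phi\in L^K$. For all but finitely many inert places $u$, we have
$K=K_u\times K^u$, where $K_u$ is as above, $K^u$ is a subgroup of
the adelic group away from $u$, and $\chi$ vanishes on $K_u$. Fix
such a place, and put $K'=K'_u\times K^u$ and $J=J_u\times K^u$.

Let $\Ver$ be the transfer from $\Gamma_{K'}$ to the abelianization of
$\Gamma_J$. On the normal core of $\Gamma_J$ in $\Gamma_{K'}$, the
homomorphism $\phi\circ\Ver\colon\Gamma_{K'}\to\Q$ agrees with
$\sum_{g\in K'_u/J_u}g\phi$. By Lemma \ref{lem:trace}, it vanishes on
a subgroup of finite index. Thus $\phi\circ\Ver=0$, and so
$\chi\circ\Ver=0$.

Coset representatives for $\Gamma_{K'}/\Gamma_J$ also represent $K'/J$.
By density, the composite of $\chi$ with the transfer from $K'$ to $J$
vanishes as well. We may compute this transfer with representatives
in $K'_u$. These commute with $K^u$, so $k\in K^u$ is sent to
$k^{q+1}$. It follows that $(q+1)\chi$ vanishes on $K^u$, and hence on
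$K$. We have shown that
\[
q\equiv -1 \pmod r
\]
for all but finitely many inert places $u$.

Let $\zeta$ be a primitive $r$-th root of unity. By Chebotarev's
theorem, each element of $\mathrm{Gal}(E(\zeta)/F)$ which is
non-trivial on $E$ is the Frobenius of infinitely many inert places.
It therefore sends $\zeta$ to $\zeta^{-1}$. Every element of
$\mathrm{Gal}(E(\zeta)/E)$ is a product of two such elements, and so
fixes $\zeta$. Hence $\zeta\in E$, and $r$ divides $w$. \qed

\subsection{Proof of Corollary \ref{cor:torsion}}
In (1), if $\phi^{-1}(r\Z)$ were a congruence subgroup, then $\phi/r$
would define an element of order $r$ in $\Sigma(\Gamma)$. In (2), let
$A_0$ be the image of the torsion subgroup. Every character of $A/A_0$
factors through the free abelian group $H_1(\Gamma;\Z)/\Tors$, and so
lies in $\Sigma(\Gamma)$. Hence $w$ kills $A/A_0$.

For (3), take $N$ prime to $w$ and to the primes where the integral
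model of $G$ is not smooth. Smoothness and strong approximation give
$\Gamma(N)/\Gamma(N^2)\cong(\OO_F/N)^{n^2+2n}$. Now apply (2). \qed

\section{Transvections at places of degree one}
\label{sect:local}

This section is devoted to the following result.

\begin{theorem}
\label{thm:local}
Let $v$ be a place with $F_v=\Q_p$, and let $z\in G_v$ be a
transvection. Then $\delta(z,\phi)=0$ for every $\phi\in L$ fixed
by $z$.
\end{theorem}

As before, identify $\C$ with $\Qpb$, and let $R$ be the valuation
ring. Put $L_R=L\otimes R\subset L_\C$. Every vector in $L_\C$ has a
$p$-power multiple in $L_R$. Since $R$ is flat over $\Z$ and the action
is smooth, $L_R^C=L^C\otimes R$ for each compact subgroup $C$. So
$\delta$ extends $R$-linearly in its second variable, with values in
$(\Q/\Z)\otimes R=\Qpb/R$. Lemma \ref{lem:delta} remains valid, and
Theorem \ref{thm:exponent} says that
\begin{equation}
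\label{eq:killed}
w\,\delta=0 .
\end{equation}
The closure of $\langle z\rangle$ is a pro-$p$ group, and the
$p$-primary part of $\Q/\Z$ embeds in $\Qpb/R$. It is thus enough to
prove the theorem for the extended pairing.

\subsection{The non-split case}
Suppose $v$ does not split in $E$. Write $z=z_e(t_0)$, and put
$z_j=z_e(p^{-j}t_0)$, so that $z_0=z$ and $z_{j+1}^p=z_j$. Choose
$r\ge2$ such that $1+p^{r-1}\Z_p$ consists of norms from $E_v$. Let
$\lambda=1-\zeta_{p^r}$, a non-unit of $R$, and set
\[
S_j=\sum_{i=0}^{p^r-1}z_{j+r}^{\,i}.
\]

\begin{lemma}
\label{lem:gap}
Let $W\subset L_\C$ be a quotient of an oscillator representation of
$G_v$, and let $M=W\cap L_R$. Then
$S_j(M^{z_j})\subset\lambda M^{z_{j+r}}$ for all $j$.
\end{lemma}

\begin{proof}
Put $g=z_{j+r}$, and let $\theta(s)=\psi(p^{-j-r}t_0s)$. By
\eqref{eq:mixed}, every eigenvalue of $g$ on $W$ has the form
$\theta(y\bar y)$. The kernel of $\theta$ is a proper open subgroup of
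$\Q_p$, so it equals $p^{c+r}\Z_p$ for some $c$.

The norms from $E_v^\times$ form a subgroup of index $2$ in
$\Q_p^\times$, which contains $p^2$. Hence there is a non-norm $s$ of
valuation $c$ or $c+1$. The coset $s+p^{c+r}\Z_p$ lies in
$s(1+p^{r-1}\Z_p)$, so it contains neither $0$ nor a norm. Thus
$\zeta=\theta(s)$ is a $p^r$-th root of unity, different from $1$,
which is not an eigenvalue of $g$.

Write $1+X+\cdots+X^{p^r-1}=(X-\zeta)P(X)$, with $P\in R[X]$. On
$W^{z_j}$ we have $g^{p^r}=1$, while $g-\zeta$ is injective. Therefore
$(g-1)P(g)=0$ on this space, and
\[
S_j=(g-\zeta)P(g)=(1-\zeta)P(g).
\]
Finally, $P(g)$ preserves $M$, and $\lambda$ divides $1-\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local} when $v$ does not split]
Write $\phi$ as a finite sum of vectors, each lying in a quotient of
an oscillator representation. Averaging over the closure of
$\langle z\rangle$, we may assume that each is fixed by $z$. Choose $b$
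so that they all lie in $p^{-b}L_R$. By Lemma \ref{lem:gap}, the vector
\[
\phi_k=S_{(k-1)r}\cdots S_rS_0\,\phi
\]
lies in $p^{-b}\lambda^kL_R$. For large $k$, it therefore lies in
$wL_R$. Lemma \ref{lem:delta}\eqref{d3} and \eqref{eq:killed} now give
$\delta(z,\phi)=\delta(z_{kr},\phi_k)=0$.
\end{proof}

\subsection{Submodules of induced modules}
For the rest of this section, $v$ splits, and $G_v=\SL_m(\Q_p)$.
Write vectors as $(y,x_m)$, with $y\in\Q_p^{m-1}$. Let $U$ be the
group of maps
\[
(y,x_m)\mapsto(y+x_mb,\,x_m),\qquad b\in\Q_p^{m-1},
\]
and let $U_r$ be the subgroup where $b\in p^r\Z_p^{m-1}$.

The rule $y\mapsto f(y,1)$ identifies the functions in $I^+(A)$ which
vanish on the hyperplane $x_m=0$ with $C_c^\infty(\Q_p^{m-1},A)$.
There, $U$ acts by translations. For $a\in A$, let $[a]_r$ be the
function equal to $a$ on $p^r\Z_p^{m-1}$, and to $0$ elsewhere. The
matrix $d=\diag(p,\dots,p,p^{1-m})$ satisfies
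\begin{equation}
\label{eq:contract}
d\,[a]_r=[\langle p^{m-1}\rangle a]_{r+m},
\qquad d\,U_r\,d^{-1}=U_{r+m}.
\end{equation}

\begin{lemma}
\label{lem:generate}
Let $Y\subset I^+(A)$ be a $G_v$-stable subgroup which contains
$[a]_r$ for arbitrarily large $r$. Then $Y\supset I^+(S)$, where $S$
is the $\Z[\Q_p^\times]$-submodule generated by $a$.
\end{lemma}

\begin{proof}
Adding translates, we see that $Y$ contains $a\one_\Omega$ for every
compact open $\Omega\subset\Q_p^{m-1}$. Applying the matrices
$\diag(t,1,\dots,1,t^{-1})$, we may replace $a$ by $\langle t\rangle a$.
So $Y$ contains $C_c^\infty(\Q_p^{m-1},S)$. The $G_v$-translates of
this subgroup span $I^+(S)$, as one sees by partitioning projective
space into small compact open sets.
\end{proof}

\begin{lemma}
\label{lem:torsion}
Let $T^\pm$ be $p$-primary torsion groups, with smooth actions of
$\Q_p^\times$ whose orbits are finite. Let
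$Y\subset I^+(T^+)\oplus I^-(T^-)$ be a $G_v$-stable subgroup, on which
the action is non-trivial. Then, for one of the two signs, $Y$ contains
$I^\pm(S)$ for some non-zero submodule $S\subset T^\pm$.
\end{lemma}

\begin{proof}
First suppose $Y\subset I^+(T^+)$. The conjugates of $U$ generate
$G_v$, so $gf-f\ne0$ for some $g\in U$ and $f\in Y$. Since $U$ fixes
the hyperplane $x_m=0$ pointwise, $gf-f$ is supported in some
$p^r\Z_p^{m-1}$. Its $U_r$-translates span a non-zero finite $p$-group,
in which the pro-$p$ group $U_r$ has a non-zero fixed vector. This
vector has the form $[a]_r$. The orbit of $a$ is finite, so
\eqref{eq:contract} shows that $[a]_{r+km}\in Y$ for infinitely many
$k>0$. Lemma \ref{lem:generate} settles this case. By symmetry, the
case $Y\subset I^-(T^-)$ is settled too.

It remains to rule out the possibility that $G_v$ acts trivially on
both $Y\cap I^+(T^+)$ and $Y\cap I^-(T^-)$. Suppose it does. By
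symmetry, we may assume that the action on the projection of $Y$ to
$I^+(T^+)$ is non-trivial. By the first case, $Y$ contains a pair
$([a]_r,f)$ with $a\ne0$. For $g\in U_r$, the function $gf-f$ lies in
$Y\cap I^-(T^-)$, so it is $G_v$-invariant, and hence constant. It
vanishes at the linear form $x_m$, which $U$ fixes. Thus $f$ is fixed
by $U_r$.

Apply to the pair $([a]_r,f)$ the operator
\[
H_k=\sum_{g\in U_r/U_{r+km}}g\,d^k .
\]
By \eqref{eq:contract}, we have
$H_k[a]_r=[\langle p^{m-1}\rangle^ka]_r$. On the other hand, the
stabilizer in $U$ of any linear form is a subspace of dimension at
least $m-2\ge1$. Its intersection with $U_r$ is a direct summand, whose
image in $U_r/U_{r+km}$ has order divisible by $p^{km}$. So each value
of $H_kf$ is $p^{km}$ times a sum of values of $f$. Since $f$ is killed
by a power of $p$, we get $H_kf=0$ for large $k$. Hence
$Y\cap I^+(T^+)$ contains a non-invariant vector, a contradiction.
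\end{proof}

\begin{proposition}
\label{prop:lattice}
Let $W=I^+(A^+)\oplus I^-(A^-)$, where $A^\pm$ are finite direct sums
of $R^\times$-valued smooth characters over $\Qpb$. Let $M$ be an
$R[G_v]$-submodule of $W$ with $M[1/p]=W$. Then $M$ contains a
submodule
\[
M_0=I^+(B^+)\oplus I^-(B^-),\qquad B^\pm\subset A^\pm,
\]
such that $G_v$ acts trivially on $M/M_0$.
\end{proposition}

\begin{proof}
Let $B^\pm$ be the largest $\Z[\Q_p^\times]$-submodule of $A^\pm$ for
which $I^\pm(B^\pm)\subset M$. Let $a\in A^+$ be an eigenvector, with
character $\eta$, and choose $b$ such that $p^b[a]_0\in M$. Since
$\eta(p)$ is a unit, \eqref{eq:contract} shows that
$p^bR\,[a]_{km}\subset M$ for all $k$. By Lemma \ref{lem:generate},
$p^bRa\subset B^+$. The same holds for $A^-$.

Thus the groups $T^\pm=A^\pm/B^\pm$ are $p$-primary torsion. A unit of
$R$ has finite order modulo $p^b$, so $\Q_p^\times$ acts on $T^\pm$
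with finite orbits. By maximality of $B^\pm$, the subgroup $M/M_0$ of
$I^+(T^+)\oplus I^-(T^-)$ contains no $I^\pm(S)$ with $S\ne0$. Now
apply Lemma \ref{lem:torsion}.
\end{proof}

\subsection{The split case}

\begin{proof}[Proof of Theorem \ref{thm:local} when $v$ splits]
Let $W$ be the $\C[G_v]$-submodule of $L_\C$ generated by $\phi$, and
let $M=W\cap L_R$. By Lemma \ref{lem:ordinary}, we may apply
Proposition \ref{prop:lattice}. We keep its notation.

Choose $c\ge1$ such that $1+p^c\Z_p$ acts trivially on $A^\pm$. Let
$C$ be the pro-$p$ group of upper unitriangular matrices congruent to
$1$ modulo $p^c$. Since $m\ge 3$, all transvections in $G_v$ are
conjugate. By Lemma \ref{lem:delta}\eqref{d2}, we may thus assume that
\[
z=1+p^{2c}E_{1m}=[\,1+p^cE_{12},\ 1+p^cE_{2m}\,],
\]
where the $E_{ij}$ are matrix units. Then $z$ is central in $C$, and is
a commutator in $C$. By Lemma \ref{lem:delta}, the additive map
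\[
\ell=\delta(z,\cdot)\colon M^z\to\Qpb/R
\]
is $C$-invariant and vanishes on $M^C$. By \eqref{eq:killed}, it is
killed by some power $p^b$. We must show that $\ell(\phi)=0$.

Let $\PP^+$ and $\PP^-$ be the projective spaces of $\Q_p^m$ and of its
dual. Represent each point by the primitive vector whose first unit
coordinate is $1$. This identifies $I^\pm(A^\pm)$ with the space of
locally constant functions $\PP^\pm\to A^\pm$. By the choice of $c$,
the group $C$ acts on these functions simply by permuting $\PP^\pm$.

The image of $\phi$ in $M/M_0$ is a pair of $C$-invariant functions,
with values in $A^\pm/B^\pm$. Composing them with set-theoretic
sections of $A^\pm\to A^\pm/B^\pm$, we obtain a $C$-invariant vector
$\phi_1\in W$ with $\phi-\phi_1\in M_0$. Then $\phi_1\in M^C$, so
$\ell(\phi_1)=0$. It remains to show that $\ell$ vanishes on $M_0^z$.

Let $f\in I^+(B^+)$ be fixed by $z$, and let $o=[1:0:\cdots:0]$.
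Constant functions are $C$-invariant, so we may assume that $f(o)=0$.
Passing to level sets, we may further assume that $f=a\one_\Omega$,
where $a\in B^+$, and $\Omega$ is a compact open, $z$-stable set which
avoids $o$. Let $C_1$ be the stabilizer of $\Omega$ in $C$. This is an
open subgroup, containing the closure $Z$ of $\langle z\rangle$.

We claim that all orbits of $C_1$ on $\Omega/Z$ are infinite. If
$x_m\ne0$, the $C_1$-orbit of $x$ has dimension $m-1\ge2$, while
$Z$-orbits have dimension $1$. If $x_m=0$ and $x\neq o$, then the
$C_1$-orbit of $x$ is infinite, and $Z$ fixes it pointwise. This
proves the claim.

Let $\Omega_k$ be the image of $\Omega$ in $\PP^{m-1}(\Z/p^k)$. By
compactness, all orbits of $C_1$ on the finite set $\Omega_k/Z$ have at
least $p^b$ elements once $k$ is large. Their sizes are powers of $p$,
hence multiples of $p^b$. For $s\in\Omega_k/Z$, let
$\Omega(s)\subset\Omega$ be its preimage. Each $\Omega(s)$ is compact,
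open and $z$-stable, and
\[
\ell(f)=\sum_{s\in\Omega_k/Z}\ell\big(a\one_{\Omega(s)}\big).
\]
The terms are constant along $C_1$-orbits, and are killed by $p^b$.
Hence $\ell(f)=0$.

The same argument applies to $I^-(B^-)$. Indeed, the inverse transpose,
followed by reversing the order of the coordinates, preserves both $C$
and $Z$.
\end{proof}

\section{Congruence RFRS towers}
\label{sect:towers}

We can now prove Theorem \ref{thm:towers}, in a form which is uniform
over all chains.

\begin{theorem}
\label{thm:stable}
Suppose every prime dividing $w$ splits completely in $F$. Then each
congruence subgroup $\Gamma$ contains a congruence subgroup
$\Gamma^\circ$ which lies in every term of every RFRS chain of
congruence subgroups starting at $\Gamma$. Moreover,
$\Sigma(\Gamma^\circ)=0$.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_K$, and put $K_v=K\cap G_v$. Choose a finite set
$\mathcal S$ of finite places, containing those which divide $w$, such
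that for $v\notin \mathcal S$ the extension $E/F$ is unramified at $v$,
and $K_v$ is the stabilizer of a self-dual lattice.

For $v\notin \mathcal S$, put $K_v^\circ=K_v$. For $v\in \mathcal S$,
let $K_v^\circ$ be the closed subgroup generated by the transvections
in $K_v$. The latter is an infinite, closed, normal subgroup of $K_v$.
Its Lie algebra is a non-zero ideal in the Lie algebra of $G_v$, which
is simple over $\Q_p$, where $v\mid p$. So $K_v^\circ$ is open. Hence
$K^\circ=\prod_vK_v^\circ$ is an open subgroup of $K$. Put
$\Gamma^\circ=\Gamma_{K^\circ}$.

We claim that, for each compact open $K'\supset K^\circ$, every
$\chi\in\Sigma(\Gamma_{K'})$ vanishes on $K^\circ$. By continuity, it is
enough to check this on each $K^\circ_v$. Let $p$ be the prime below $v$.
If $p\nmid w$, then $\chi$ vanishes on all pro-$p$ subgroups, by Theorem
\ref{thm:exponent}. For $v\in \mathcal S$, it therefore kills the
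transvections in $K_v$. For $v\notin \mathcal S$, its restriction to
$K_v$ factors through $\SL_m(\mathbb F_q)$ or $\SU_m(\mathbb F_q)$ with
$q$ odd, and these groups are perfect. If $p\mid w$, then
$v\in \mathcal S$ and $F_v=\Q_p$. In this case, $\chi$ kills the
transvections in $K_v$ by Theorem \ref{thm:local} and \eqref{eq:sigma}.
The claim follows. Taking $K'=K^\circ$ gives $\Sigma(\Gamma^\circ)=0$.

Now let $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ be an RFRS chain
of congruence subgroups. Then $\Gamma_j/\Gamma_{j+1}$ is a finite
quotient of the free abelian group $H_1(\Gamma_j;\Z)/\Tors$, so all its
characters belong to $\Sigma(\Gamma_j)$. If
$\Gamma^\circ\subset\Gamma_j$, the claim shows that
$\Gamma^\circ\subset\Gamma_{j+1}$. By induction, $\Gamma^\circ$ lies in
every term.
\end{proof}

\begin{remark}
The terms of an RFRS tower cut out an RFRS tower in any subgroup. This
has two consequences. First, under the hypothesis of Theorem
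\ref{thm:towers}, there are no congruence RFRS towers in $\Un(V)$ or
$\PU(V)$ either: intersect with a torsion-free congruence subgroup of
$\SU(V)$.

Second, $V$ has a subspace of signature $(2,1)$. So the non-existence
of towers, in all dimensions, needs Theorem \ref{thm:liu} only for
$n=2$. That case goes back to \cite{Ro90,GR91}, and is independent of
the endoscopic classification in higher rank used in \cite{BMM16}.
\end{remark}

\section{Open questions}
\label{sect:questions}

The hypothesis $F_v=\Q_p$ entered twice: it gave a missing eigenvalue
in Lemma \ref{lem:gap}, and unit-valued characters in Lemma
\ref{lem:ordinary}. It cannot simply be dropped, as the tower of Agol
and Stover over $F=\Q(\sqrt5)$ shows.

\begin{question}
Let $p\mid w$, and let $v\mid p$ be a place with $F_v\ne\Q_p$. When is
the pairing $\delta$ non-zero on the transvections of $G_v$?
\end{question}

Our arguments rely on the Hecke action, and give no control over the
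homology of non-congruence covers.

\begin{question}
Are the lattices in Theorem \ref{thm:towers} virtually RFRS?
\end{question}

\end{document}
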